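# Well-posedness for resonant conservation laws with BV coefficients and a study of the Cantor part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scalar conservation laws in several space dimensions with a non-degenerate flux $\Phi(k(x),u)$, where $k$ is only of bounded variation. The divergence of the flux may therefore have a Cantor part. In the plane we prove (i) uniqueness of adapted entropy solutions and (ii) convergence of the whole vanishing viscosity family, provided that $\partial_u\Phi\neq0$ wherever this Cantor part is active. Resonance is allowed everywhere. In higher dimensions we obtain the same conclusions when the Cantor part is non-resonant. In the last part we show that the planar hypothesis is generic, and we verify it for two-phase flow with gravity.

## 1. Introduction

We study the Cauchy problem

$$u_t+\operatorname{div}A(x,u)=0\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=u_0,\tag{1.1}$$

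and its viscous approximation

$$u^\varepsilon_t+\operatorname{div}A(x,u^\varepsilon)=\varepsilon\Delta u^\varepsilon,\qquad u^\varepsilon(0,\cdot)=u_0.\tag{1.2}$$

Here $d\ge2$ and $A(x,u)=\Phi(k(x),u)$, where $k$ is a bounded function of locally bounded variation. Such equations describe flow in heterogeneous rock, sedimentation and traffic. They are called resonant when a characteristic direction can be tangent to a surface across which $k$ varies.

For smooth $k$ the problem was solved by Kruzhkov [20]. In one dimension, rough coefficients are treated in [7, 9, 11, 18]. For $k\in BV$ and a non-degenerate flux, Karlsen, Rascle and Tadmor [19] constructed a weak solution in the plane, and Panov [26] did so in every dimension. Both arguments extract a subsequence, and they leave open whether the limit is unique.

The known uniqueness results in several dimensions require more than $k\in BV$. Smooth interfaces are treated in [8, 22, 23]. Crasta, De Cicco and De Philippis [16] proved uniqueness of BV solutions for SBV fluxes, and Crasta and De Cicco [15] recently extended this to fluxes whose divergence is a measure without Cantor part. The result closest to ours is due to Crasta, De Cicco, De Philippis and Ghiraldin [17]. They prove uniqueness of bounded solutions for genuinely nonlinear SBV fluxes under a prescribed interface condition, and note that the existence of such solutions is not known. To our knowledge, a Cantor part in the divergence has been allowed only for the special fluxes $G(\beta(x,u))$ of [25].

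We address three aspects of the problem.

1. *Uniqueness in the presence of a Cantor part.* Kruzhkov's doubling of variables relies on the continuity of translations in $L^1$, which fails for a singular measure. We show that the resulting error is supported where the two solutions have the same approximate limit. At non-resonant points we remove it by moving the entropy levels with the coefficient, in the spirit of Audusse and Perthame [9]. In the plane we also remove it at resonant points. There the error would be a common source for two families of curves that cannot cross. It is therefore rectifiable, and cannot be carried by a Cantor part. The non-crossing argument adapts an idea of Marconi [21].

2. *Existence via vanishing viscosity.* The limit must satisfy the entropy inequality with the correct value of the solution on the Lebesgue null set carrying the Cantor part. We slice this set into hypersurfaces, as Ambrosio, De Lellis and Malý [4] do for linear equations, and prove that almost no slice carries a viscous layer. We also identify the interface condition on the jump set, which is merely rectifiable. This gives convergence of the whole family (1.2), see Theorem 3.1.

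3. *The hypothesis on the Cantor part.* In the setting of [19], where $A=(f(k_1,u),g(k_2,u))$ and $0\le u\le 1$, our theorem applies to arbitrary BV coefficients if $f$ and $g$ have no common critical point in $0<u<1$. Section 4 shows that this type of hypothesis is generic and lists the cases that remain open.

### 1.1. Adapted entropy solutions

Our assumptions on the flux are as follows.

**A-1.** $\Phi\in C^1(\mathbb R^n\times\mathbb R;\mathbb R^d)$, and $k\in BV_{loc}(\mathbb R^d;\mathbb R^n)$ takes values in a compact set $\mathcal K$.

**A-2.** $\operatorname{div}A(\cdot,0)=\operatorname{div}A(\cdot,1)=0$.

**A-3.** For $\kappa\in\mathcal K$ and $e\in\mathbb R^d\setminus\{0\}$, the function $\xi\mapsto\Phi(\kappa,\xi)\cdot e$ is not constant on any subinterval of $[0,1]$.

Assumption A-2 makes $[0,1]$ invariant, and A-3 is the non-degeneracy condition of [19]. We may take $\Phi$ compactly supported. Let $L=\max_{\mathcal K\times[0,1]}|\partial_\xi\Phi|$.

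We use the theory of BV functions from [5]. Write $\mathcal L$ for Lebesgue measure, $\mathcal H=\mathcal H^{d-1}$, and $\tilde u$ for the approximate limit of $u$. Let $J$ be the jump set of $k$, with normal $\nu$, and put

$$Dk=M\sigma,\qquad \sigma=|Dk|=\sigma^a+\sigma^c+\sigma^j,\qquad a(x,\xi)=\partial_\xi\Phi(\tilde k(x),\xi).$$

The Cantor part $\sigma^c$ vanishes on sets that are $\sigma$-finite for $\mathcal H$. By the chain rule, $\operatorname{div}A(\cdot,\xi)=h(\cdot,\xi)\sigma$, where

$$h(x,\xi)=\operatorname{tr}\big(D_\kappa\Phi(\tilde k,\xi)M\big)\ \text{ off }J,\qquad h(\cdot,\xi)\sigma^j=(\phi^+-\phi^-)(\xi)\,\mathcal H\llcorner J,$$

and $\phi^\pm(\xi)=\Phi(k^\pm,\xi)\cdot\nu$. The function $h$ is bounded and equicontinuous in $\xi$. Our last assumption concerns only the Cantor part.

**A-4.** For $\sigma^c$-a.e. $x$ and every $\xi\in[0,1]$ with $h(x,\xi)\ne0$,

$$a(x,\xi)\ne0\quad\text{if }d=2,\qquad\qquad M(x)a(x,\xi)\neq0\quad\text{if }d\ge3.$$

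By Alberti's theorem [1], $M$ has rank one $\sigma^c$-a.e. Thus $Ma=0$ means that $a$ is tangent to the level surfaces of $k$, which is resonance.

Set $Q_\kappa(r,s)=1_{\{r>s\}}(\Phi(\kappa,r)-\Phi(\kappa,s))$, and write $Q(u,v)$ for the field $Q_{k(x)}(u(x),v(x))$.

**Definition 1.1.** A measurable $u:\mathbb R^d\to[0,1]$ is a *stationary state* if $S_u:=\operatorname{div}A(x,u)\in L^\infty$ and there is a Borel function $\hat u:\mathbb R^d\to[0,1]$ with the following properties.

(i) At $(\mathcal L+\sigma)$-a.e. $x\notin J$, the approximate limit of $u$ exists and equals $\hat u(x)$.

(ii) For every $c\in\mathbb R$,

$$\operatorname{div}Q(u,c)\le 1_{\{u>c\}}S_u-1_{\{\hat u>c\}}h(\cdot,c)\,\sigma.\tag{1.3}$$

Let the level in (1.3) increase to $c$, and subtract $\operatorname{div}(A(x,u)-A(x,c))$. This gives

$$\operatorname{div}Q(c,u)\le -1_{\{u<c\}}S_u+1_{\{\hat u<c\}}h(\cdot,c)\,\sigma.\tag{1.4}$$

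Put $[r,s]=\operatorname{sgn}(r)s$ for $r\neq0$, and $[0,s]=|s|$.

**Definition 1.2.** A function $u\in C([0,\infty);L^1_{loc})$ with values in $[0,1]$ and $u(0)=u_0$ is an *adapted entropy solution* of (1.1) if, for every stationary state $w$,

$$\partial_t|u-w|+\operatorname{div}\big(Q(u,w)+Q(w,u)\big)\le[u-w,-S_w]\quad\text{in }\mathcal D'.\tag{1.5}$$

For smooth $k$ with bounded derivatives, constants are stationary states, and (1.5) contains Kruzhkov's inequalities.

We shall use four known results. A *divergence-measure field* is a bounded vector field whose divergence is a Radon measure.

**F-1** ([3]). Let a $C^1$ hypersurface $\Sigma$ divide an open set into $\Omega^\pm$, with $\nu$ pointing into $\Omega^+$. A divergence-measure field $V$ has normal traces $q^\pm\in L^\infty(\Sigma)$ with
$$\operatorname{div}(1_{\Omega^\pm}V)=1_{\Omega^\pm}\operatorname{div}V\pm q^\pm\mathcal H\llcorner\Sigma .$$
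Hence $\operatorname{div}V\llcorner\Sigma=(q^+-q^-)\mathcal H\llcorner\Sigma$. If $V$ has one-sided approximate limits, then $q^\pm=V^\pm\cdot\nu$.

**F-2** ([13]). For such a field and $\theta\in BV\cap L^\infty$, with precise representative $\theta^*$, one has $|\operatorname{div}(\theta V)-\theta^*\operatorname{div}V|\le\|V\|_\infty|D\theta|$.

**F-3** ([26], with Murat's lemma [24]). Assume A-3, let $k_0$ be measurable with values in $\mathcal K$, and let $0\le u_m\le1$. Suppose that for a dense set of $c$, the sequence $\operatorname{div}Q_{k_0}(u_m,c)$ is the sum of a locally bounded sequence of measures and a sequence precompact in $H^{-1}_{loc}$. Then $(u_m)$ is precompact in $L^1_{loc}$.

**F-4** ([27, Theorem C]). A compactly supported divergence-measure field is the sum of a divergence-free part and a superposition of simple oriented curves of finite length. There is no cancellation in this decomposition, either in the field or in its divergence.

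## 2. Uniqueness

The main result of this section is a Kato inequality for stationary states. It yields uniqueness for (1.1) in Section 3.

**Theorem 2.1.** *Assume A-1 and A-3, and let $u,v$ be stationary states. Let $\mathcal R$ be the set where $\hat u=\hat v$ and*

$$a(x,\hat u)=0\quad\text{if }d=2,\qquad\qquad M(x)a(x,\hat u)=0\quad\text{if }d\ge3.$$

*Put $\Xi=1_{\{u>v\}}(S_u-S_v)+1_{\{u=v\}}(S_u-S_v)^+$. Then*

$$\operatorname{div}Q(u,v)\le\Xi+|h(x,\hat u)|\,\sigma^c\llcorner\mathcal R.\tag{2.1}$$

*If A-4 holds, the last term vanishes, and so*

$$\operatorname{div}\big(Q(u,v)+Q(v,u)\big)\le[u-v,S_u-S_v].\tag{2.2}$$

### 2.1. Traces and the interface condition

For a point $x$ of an oriented hypersurface, let $H_x^\pm=\{y:\pm y\cdot\nu(x)>0\}$. The following lemma is a variant of the trace theorems in [17, 28].

**Lemma 2.1.** *Let $0\le u\le1$, and suppose that $\operatorname{div}Q(u,c)$ is a Radon measure for every $c\in[0,1]$. Then $u$ has one-sided approximate limits $u^\pm$ at $\mathcal H$-a.e. point of every $C^1$ hypersurface $\Sigma$.*

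*Proof.* For rational $c$, let $q(x,c)$ be the normal trace of $Q(u,c)$ from $\Omega^+$. For $\mathcal H$-a.e. $x\in\Sigma$, the trace $k^+(x)$ exists, $x$ is a Lebesgue point of each $q(\cdot,c)$, and
$$|\operatorname{div}Q(u,c)|(B_r(x)\cap\Omega^+)=o(r^{d-1}).$$
Fix such an $x$. By F-3 with $k_0\equiv k^+(x)$, the functions $u(x+ry)$ are precompact in $L^1_{loc}(H^+_x)$ as $r\to0$. By F-1, every limit $U$ satisfies

$$\operatorname{div}\Big(1_{H_x^+}\int_c^1 1_{\{U>\xi\}}\partial_\xi\Phi(k^+,\xi)\,d\xi\Big)=q(x,c)\,\mathcal H\llcorner\partial H_x^+ .$$

Thus $q(x,\cdot)$ extends to a Lipschitz function, and we may differentiate in $c$. For a.e. $c$ with $(\phi^+)'(c)\neq0$, the function

$$1_{H^+_x}\big(1_{\{U>c\}}+\partial_cq(x,c)/(\phi^+)'(c)\big)$$

is constant along the transversal direction $\partial_\xi\Phi(k^+,c)$. It vanishes on $H_x^-$, hence everywhere. By A-3, the set $\{(\phi^+)'\neq0\}$ is open and dense in $[0,1]$. So $U$ is a constant determined by $q(x,\cdot)$. The other side is treated in the same way. ∎

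Suppose in addition that $\operatorname{div}A(x,u)\in L^\infty$. Then $j_u:=\phi^-(u^-)=\phi^+(u^+)$ a.e. on $J$. Let $\mathcal G^\pm(r,s)$ be the Godunov flux of $\phi^\pm$, that is, its minimum on $[r,s]$ if $r\le s$ and its maximum on $[s,r]$ otherwise. Call $(u^-,u^+)$ *admissible* if

$$j_u=\mathcal G^-(u^-,p)=\mathcal G^+(p,u^+)\quad\text{for some }p\text{ between }u^-\text{ and }u^+.\tag{2.3}$$

This is the vanishing viscosity condition of [7, 18], in the form used in [6]. It does not depend on the orientation of $\nu$. We recall two known facts, see also [16].

**Lemma 2.2.** *(a) The restriction of (1.3) to $J$ holds for some Borel $\hat u$ and all $c$ if and only if $(u^-,u^+)$ is admissible a.e. on $J$.*

*(b) Two admissible pairs satisfy $(1_{\{u^+>v^+\}}-1_{\{u^->v^-\}})(j_u-j_v)\le0$.*

*Proof.* (a) Orient $\nu$ so that $u^-\le u^+$. By F-1, the restriction of (1.3) to $J$ reads

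$$(1_{\{u^+>c\}}-1_{\{\hat u>c\}})(j_u-\phi^+(c))+(1_{\{\hat u>c\}}-1_{\{u^->c\}})(j_u-\phi^-(c))\le0.$$

By right continuity in $c$, the exceptional set can be chosen independent of $c$. If $p$ is the projection of $\hat u$ onto $[u^-,u^+]$, we get $\phi^-\ge j_u$ on $[u^-,p]$ and $\phi^+\ge j_u$ on $[p,u^+]$. This is (2.3). Conversely, take for $\hat u$ the largest $p$ satisfying (2.3).

(b) By symmetry it suffices to show that $u^-\le v^-$ and $u^+\ge v^+$ imply $j_u\le j_v$. Godunov fluxes are nondecreasing in the first argument and nonincreasing in the second. Use $\mathcal G^-$ if $p_u\ge p_v$, and $\mathcal G^+$ otherwise. ∎

### 2.2. Doubling of variables

Let $\Omega_0$ be the set where $k,u,v$ have approximate limits, $\hat u=\tilde u$ and $\hat v=\tilde v$. It carries $\mathcal L+\sigma^a+\sigma^c$. Put

$$Z=\Omega_0\cap\{\hat u=\hat v\},\qquad\Gamma=\operatorname{div}Q(u,v).$$

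We represent difference quotients of $k$ through $Dk$, as in [2, 17].

**Lemma 2.3.** *(a) $\Gamma$ is a Radon measure, and*

$$\Gamma\le\Xi+|h(x,\hat u)|\,\sigma^c\llcorner Z+C\sigma^j.$$

*This uses only A-1. It remains true if $u,v$ have any bounded range and a term $C\sigma^j$ is added to the right side of (1.3).*

*(b) For $\alpha,\beta\in\mathbb R$, the distributions $\operatorname{div}Q(u\wedge\alpha,v)$ and $\operatorname{div}Q(u,v\vee\beta)$ are Radon measures. They are nonpositive on $Z\cap\{\alpha<\hat u<\beta\}$.*

*Proof.* (a) Let $\rho_r$ be a radial mollifier and $0\le\varphi\in C_c^\infty$. Use (1.3) for $u$ with $c=v(y)$, and (1.4) for $v$ with $c=u(x)$. Test both with $\varphi(x)\rho_r(x-y)$, integrate and add. We obtain $\langle\Gamma,\varphi\rangle\le\limsup_{r\to0}(I_1+I_2+I_3)$, where

$$I_1=\iint\varphi(x)\big(Q_{k(x)}-Q_{k(y)}\big)(u(x),v(y))\cdot\nabla\rho_r(x-y)\,dx\,dy,$$

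$$I_2=\iint\varphi(x)\rho_r(x-y)\Big[1_{\{u(x)>\hat v(y)\}}h(y,u(x))\,dx\,d\sigma(y)-1_{\{\hat u(x)>v(y)\}}h(x,v(y))\,d\sigma(x)\,dy\Big],$$

$$I_3=\iint\varphi(x)\rho_r(x-y)1_{\{u(x)>v(y)\}}(S_u(x)-S_v(y))\,dx\,dy .$$

Continuity of translations gives $\limsup I_3\le\int\varphi\,\Xi$. The measure $\sigma^j$ will contribute at most $C\int\varphi\,d\sigma^j$ to $I_1$ and $I_2$.

Write $(Q_\kappa-Q_{\kappa'})(s,s')=G(\kappa,\kappa',s,s')(\kappa-\kappa')$, with

$$G=1_{\{s>s'\}}\int_0^1\big[D_\kappa\Phi(\kappa_\tau,s)-D_\kappa\Phi(\kappa_\tau,s')\big]d\tau,\qquad\kappa_\tau=\kappa'+\tau(\kappa-\kappa').$$

The matrix $G$ is bounded and continuous. Expressing $k(x)-k(y)$ through $Dk$, we find

$$I_1=\int d\sigma(z)\int_0^1d\tau\int\varphi(x)\,\nabla\rho(\zeta)\cdot G\big(k(x),k(y),u(x),v(y)\big)M(z)\zeta\,d\zeta,\tag{2.4}$$

where $x=z+\tau r\zeta$ and $y=z-(1-\tau)r\zeta$. For $z\in\Omega_0$ and $0<\tau<1$, all arguments of $G$ converge in measure. Since $\int\zeta_l\,\partial_i\rho=-\delta_{il}$, the inner integral tends to

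$$-\varphi(z)1_{\{\hat u>\hat v\}}\big(h(z,\hat u)-h(z,\hat v)\big).$$

On $\Omega_0\setminus Z$, the density of $I_2$ with respect to $\sigma$ tends to the opposite quantity. These contributions cancel.

On $Z$, the limit of the integrand in $I_1$ is zero. In $I_2$ we may replace both values of $h$ by $h(\cdot,\hat u)$, with an error $o(1)$. The averages of the two indicator functions lie in $[0,1]$, so $\sigma^c\llcorner Z$ contributes at most $\int_Z\varphi|h(x,\hat u)|\,d\sigma^c$. Finally, write $h(x,\hat u)\,\sigma^a\llcorner Z=F\mathcal L$ with $F\in L^1_{loc}$. This part contributes

$$\iint\varphi(x)\rho_r(x-y)1_{\{u(x)>v(y)\}}(F(y)-F(x))\,dx\,dy\longrightarrow0 .$$

This proves the bound. A distribution bounded above by a Radon measure is a Radon measure.

(b) We have $Q(c,v\vee\beta)=1_{\{c>\beta\}}(Q(c,v)-Q(\beta,v))$. Put $\mathfrak m=C(\mathcal L+\sigma)+|\operatorname{div}Q(\beta,v)|$. Then, for all $c$,

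$$\operatorname{div}Q(u,c\vee\beta)\le1_{\{\hat u>\beta\}}\mathfrak m,\qquad\operatorname{div}Q(c,v\vee\beta)\le1_{\{c>\beta\}}\mathfrak m .$$

Double the variables using these two inequalities. The resulting error terms are (2.4) with $v(y)\vee\beta$ in place of $v(y)$, and

$$\int\varphi1_{\{\hat u>\beta\}}\,d\mathfrak m+\int(\varphi1_{\{u>\beta\}})*\rho_r\,d\mathfrak m .$$

In (2.4), $G$ now vanishes when $u(x)\le\beta$. Hence all integrands tend to zero on $\Omega_0\cap\{\hat u<\beta\}$, and $\operatorname{div}Q(u,v\vee\beta)$ is bounded above by the restriction of $C\mathfrak m$ to the complement of that set.

The other assertion follows in the same way from $Q(u\wedge\alpha,c)=1_{\{c<\alpha\}}(Q(u,c)-Q(u,\alpha))$. ∎

### 2.3. Levels adapted to the coefficient

**Lemma 2.4.** *The measure $\Gamma^+$ vanishes on every Lebesgue null Borel subset of $Z\cap\{M(x)a(x,\hat u)\neq0\}$.*

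*Proof.* For $\ell\in\mathbb Q^n$, set

$$\Phi^\ell(\kappa,c)=\Phi(\kappa,c+\ell\cdot\kappa),\qquad u^\ell=u-\ell\cdot k,\qquad v^\ell=v-\ell\cdot k .$$

This substitution changes neither $S_u$, $S_v$ nor $\Gamma$. Off $J$, it replaces $h$ by

$$h^\ell(x,c)=h(x,\xi)+\ell\cdot M(x)a(x,\xi),\qquad\xi=c+\ell\cdot\tilde k(x).$$

We claim that $u^\ell$ satisfies (1.3) for $\Phi^\ell$, up to a term $C\sigma^j$.

Let $\psi$ be a smooth compactly supported probability density on $\mathbb R$, and let $\theta=(\ell\cdot k)*\rho_r$. Test (1.3) at level $\xi$ with $\varphi(x)\psi(\xi-\theta(x))$ and integrate in $\xi$. Since $\partial_\xi Q(u,\xi)=-1_{\{u>\xi\}}a$, we get

$$\operatorname{div}\!\int\psi(c)Q(u,c+\theta)\,dc\le\int\psi(c)\big[1_{\{u>c+\theta\}}S_u-1_{\{\hat u>c+\theta\}}h(\cdot,c+\theta)\sigma\big]dc-b(k,u,\theta)\cdot\nabla\theta,$$

where

$$b(\kappa,s,\theta)=\int_{-\infty}^s\psi(\xi-\theta)\,\partial_\xi\Phi(\kappa,\xi)\,d\xi .$$

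The function $b$ is continuous, and bounded independently of $\psi$. Moreover,

$$\int\varphi\, b\cdot\nabla\theta\,dx=\int\ell\cdot M\big((\varphi b)*\rho_r\big)\,d\sigma .$$

At $z\in\Omega_0$, the last convolution tends to $\varphi\, b(\tilde k,\hat u,\ell\cdot\tilde k)$ as $r\to0$. On $J$ it stays bounded. Let $r\to0$, and then let $\psi$ concentrate at $c$ from the right. This proves the claim, and the same holds for $v^\ell$.

Apply Lemma 2.3(a) to $u^\ell,v^\ell$. On a Lebesgue null subset of $Z$,

$$\Gamma\le\big|h(x,\hat u)+\ell\cdot M(x)a(x,\hat u)\big|\,\sigma^c .$$

Where $Ma\ne0$, the infimum of this density over $\ell\in\mathbb Q^n$ is zero. ∎

### 2.4. Common sources of planar fields

In this subsection, points of $\mathbb R^2$ are written $(t,s)$.

**Lemma 2.5.** *Let $P,N$ be compactly supported divergence-measure fields on $\mathbb R^2$ with*

$$|P_2|\le P_1,\qquad|N_2|\le N_1,\qquad P_1N_1=0\quad\text{a.e.}$$

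*If $0\le\mu\le(\operatorname{div}P)^+$ and $\mu\le(\operatorname{div}N)^+$, then $\mu$ is concentrated on countably many Lipschitz graphs.*

*Proof.* **Step-1: Decomposition into graphs.** Apply F-4 to $P$. There is no cancellation, so both parts have the direction of $P$. The divergence-free part has compact support, so its first component has integral zero. This part therefore vanishes.

Consequently there is a finite measure $\eta_P$ on $1$-Lipschitz functions $\gamma$, defined on nondegenerate compact intervals, such that

$$\int\varphi P_1\,dt\,ds=\iint\varphi(t,\gamma(t))\,dt\,d\eta_P(\gamma).\tag{2.5}$$

The initial points of their graphs have distribution $(\operatorname{div}P)^+$. Define $\eta_N$ in the same way, and denote its curves by $\omega$.

By (2.5), after discarding null sets of curves, each $\gamma$ lies in $\{P_1>0=N_1\}$ at a.e. time, and each $\omega$ lies in $\{N_1>0=P_1\}$ at a.e. time. In particular, $\gamma\neq\omega$ at a.e. common time.

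**Step-2: The two families do not cross.** At a.e. point of $\{P_1=0\}$ we have $\delta^{-1}\int_{s-\delta}^{s+\delta}P_1(t,s')\,ds'\to0$ as $\delta\to0$. Hence, for $\eta_N$-a.e. $\omega$, dominated convergence gives

$$\frac1\delta\iint_{|s-\omega(t)|<\delta}P_1\,dt\,ds\longrightarrow0 .\tag{2.6}$$

Suppose that $\gamma-\omega$ takes values above $\delta$ and below $-\delta$. It is $2$-Lipschitz, so $|\gamma-\omega|<\delta$ during a time of at least $\delta$. By (2.5), the $\eta_P$-measure of these $\gamma$ is at most the left side of (2.6). These sets increase as $\delta$ decreases. Thus $\gamma-\omega$ does not change sign, for $\eta_P\otimes\eta_N$-a.e. pair.

**Step-3: Curves with the same initial point.** Disintegrate $\eta_P$ and $\eta_N$ with respect to the initial point $z$, and put

$$\Theta=\int\eta_P^z\otimes\eta_N^z\,d\mu(z).$$

The marginals of $\Theta$ are at most $\eta_P$ and $\eta_N$. By Step-1, $\Theta$-a.e. pair is strictly separated by a rational point $(t_1,s_1)$. This divides the pairs into countably many classes. Consider one of them, say $\gamma(t_1)<s_1<\omega(t_1)$, and let $\mu'$ be the distribution of its initial points.

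Take two pairs $(\gamma,\omega)$ and $(\gamma',\omega')$ in this class, starting at $(t,s)$ and $(t',s')$ with $t\le t'$. For $\Theta\otimes\Theta$-a.e. choice, Step-2 gives $\gamma\le\omega'$ and $\gamma'\le\omega$ on the common domains. Therefore

$$\gamma(t')\le\omega'(t')=s'=\gamma'(t')\le\omega(t').$$

Both $\gamma$ and $\omega$ start at $(t,s)$, so $|s'-s|\le|t'-t|$. This closed condition holds $\mu'\otimes\mu'$-a.e., hence for any two points in the support of $\mu'$. That support thus lies in a Lipschitz graph. ∎

*Proof of Theorem 2.1.* Lemmas 2.1 and 2.2 and F-1 give $\Gamma\le0$ on $J$. Let $E_0$ be a Lebesgue null Borel set carrying $\sigma^c$. By Lemma 2.3(a), it remains to prove that $\Gamma^+$ vanishes on $(Z\cap E_0)\setminus\mathcal R$. For $d\ge3$ this is Lemma 2.4.

Let $d=2$. Since $\partial_\xi\Phi$ is continuous, $(Z\cap E_0)\setminus\mathcal R$ is a countable union of bounded Borel sets $E$ with the following property. There are a ball $B\subset\mathbb R^n$, numbers $\alpha<\beta$ and orthonormal coordinates in $\mathbb R^2$ such that

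$$\tilde k\in B\ \text{ and }\ \alpha<\hat u=\hat v<\beta\ \text{ on }E,\qquad|\partial_\xi\Phi_2|\le\partial_\xi\Phi_1\ \text{ on }2B\times[\alpha,\beta].$$

Fix such an $E$ and define

$$P=\int_\alpha^\beta1_{\{v<\xi<u\}}\,a(x,\xi)\,d\xi,\qquad N=\int_\alpha^\beta1_{\{u<\xi<v\}}\,a(x,\xi)\,d\xi .$$

We have $Q(u,v)=Q(u\wedge\alpha,v)+P+Q(u,v\vee\beta)$. By Lemma 2.3(b), $P$ is a divergence-measure field and $\operatorname{div}P\ge\Gamma$ on $E$. Likewise $\operatorname{div}N\ge\operatorname{div}Q(v,u)$ on $E$. Since $\operatorname{div}Q(v,u)=\Gamma-(S_u-S_v)$ and $\mathcal L(E)=0$, we also have $\operatorname{div}N\ge\Gamma$ on $E$.

Let $\theta=\vartheta_1(k)\vartheta_2(x)$, where $\vartheta_1\in C_c^\infty(2B)$ equals $1$ on $B$, $\vartheta_2\in C_c^\infty(\mathbb R^2)$ equals $1$ near $E$, and both are nonnegative. Then $\theta^*=1$ on $E$, and $|D\theta|(E)=0$ by the chain rule. By F-2, the fields $\theta P$ and $\theta N$ satisfy the hypotheses of Lemma 2.5 with $\mu=\Gamma^+\llcorner E$.

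So $\mu$ is concentrated on countably many Lipschitz graphs. But $\mu\le C\sigma^c$ by Lemma 2.3(a), and $\sigma^c$ does not charge such graphs. Hence $\mu=0$, which proves (2.1). Under A-4, adding (2.1) to the inequality with $u$ and $v$ exchanged gives (2.2). ∎

## 3. Existence via vanishing viscosity

Problem (1.2) has at most one bounded distributional solution in $C([0,\infty);L^1_{loc})$, by Duhamel's formula and Gronwall's lemma. Its existence is included in the proof below.

**Theorem 3.1.** *Assume A-1 to A-4, and let $u_0:\mathbb R^d\to[0,1]$ be measurable. Then (1.1) has exactly one adapted entropy solution $u$. It is a weak solution, and*

$$u^\varepsilon\to u\quad\text{in }C([0,T];L^1_{loc}(\mathbb R^d))\quad\text{as }\varepsilon\to0,$$

*for every $T>0$. Two such solutions satisfy, for all $t,R>0$,*

$$\int_{B_R}(u(t)-v(t))^+\,dx\le\int_{B_{R+Lt}}(u_0-v_0)^+\,dx .\tag{3.1}$$

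We first treat the resolvent equation. Subsections 3.1 to 3.4 use only A-1, A-2 and A-3.

### 3.1. The viscous resolvent

Put $L_0=L+d$. Fix $0<\lambda<1/L_0$ and a measurable $g:\mathbb R^d\to[0,1]$. For $0<\varepsilon\le1$ consider

$$\operatorname{div}A(x,w^\varepsilon)-\varepsilon\Delta w^\varepsilon=S^\varepsilon:=(g-w^\varepsilon)/\lambda .\tag{3.2}$$

There is a solution $w^\varepsilon\in H^1_{loc}$ with values in $[0,1]$. Indeed, extend the flux as a constant in $\xi$ on each side of $[0,1]$, and solve on balls with zero boundary values by Schauder's theorem. Testing with $(w^\varepsilon-1)^+$ and $(-w^\varepsilon)^+$ and using A-2 gives the bounds. Local energy estimates allow the radius to tend to infinity.

Suppose that $w_1,w_2\in H^1_{loc}$ take values in $[0,1]$ and solve the equation in (3.2) with bounded right sides $S_1,S_2$. Testing with $\varphi\min\{(w_1-w_2)^+/\delta,1\}$ and letting $\delta\to0$ gives

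$$\operatorname{div}Q(w_1,w_2)-\varepsilon\Delta(w_1-w_2)^+\le1_{\{w_1>w_2\}}(S_1-S_2).\tag{3.3}$$

The weight $\varpi=\exp(-\sqrt{1+|x|^2})$ satisfies $|\nabla\varpi|\le\varpi$ and $|\Delta\varpi|\le d\,\varpi$. Testing (3.3) with it shows that $w^\varepsilon$ is unique.

The rescaled functions $W^\varepsilon_x(y)=w^\varepsilon(x+\varepsilon y)$ satisfy

$$\Delta W^\varepsilon_x=\operatorname{div}_yA(x+\varepsilon y,W_x^\varepsilon)-\varepsilon S^\varepsilon(x+\varepsilon y).$$

By elliptic regularity they are bounded in $W^{1,p}_{loc}$ for every $p<\infty$, uniformly in $x$ and $\varepsilon$. In particular they are precompact in $C_{loc}$.

For $\psi\in C([0,1])$, put $\eta(s)=\int_0^1\psi(c)(s-c)^+dc$ and $Q_\psi(w)=\int_0^1\psi(c)Q(w,c)\,dc$. Multiply (3.2) by $\eta'(w^\varepsilon)$, and apply the BV chain rule to $\int_0^{w^\varepsilon}\psi(c)\Phi(k,c)\,dc$. Since $w^\varepsilon$ is continuous, we obtain

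$$\operatorname{div}Q_\psi(w^\varepsilon)-\varepsilon\Delta\eta(w^\varepsilon)=\eta'(w^\varepsilon)S^\varepsilon-\psi(w^\varepsilon)\Lambda^\varepsilon-\Big(\int_0^{w^\varepsilon}\psi(c)h(\cdot,c)\,dc\Big)\sigma,\tag{3.4}$$

where $\Lambda^\varepsilon=\varepsilon|\nabla w^\varepsilon|^2$. Taking $\psi=1$ shows that $\Lambda^\varepsilon$ is bounded in $L^1_{loc}$. Letting $\psi\ge0$ concentrate at $c\in[0,1]$ gives

$$\operatorname{div}Q(w^\varepsilon,c)-\varepsilon\Delta(w^\varepsilon-c)^+\le C+\max\{-h(\cdot,c),0\}\,\sigma .\tag{3.5}$$

The left side is thus a locally bounded sequence of measures, and $\varepsilon\Delta(w^\varepsilon-c)^+\to0$ in $H^{-1}_{loc}$. By F-3, $(w^\varepsilon)$ is precompact in $L^1_{loc}$.

**Proposition 3.1.** *Every $L^1_{loc}$ limit $w$ of $w^\varepsilon$, as $\varepsilon\to0$, is a stationary state with $w+\lambda S_w=g$.*

Fix a sequence $\varepsilon\to0$ along which $w^\varepsilon\to w$. Clearly $\operatorname{div}A(x,w)=(g-w)/\lambda$. By the limit of (3.5), Lemma 2.1 applies to $w$. The next four lemmas prepare the proof of Proposition 3.1.

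### 3.2. Fluxes near a hypersurface

Let $\Sigma$ be a $C^1$ hypersurface. For $x\in\Sigma$, $c\in[0,1]$ and a probability density $\rho\in C_c^\infty(\mathbb R^d)$, set

$$q^\pm(x,c)=Q_{k^\pm}(w^\pm,c)\cdot\nu,\qquad T^\varepsilon_{\rho,c}(x)=\int\rho(y)\,Q(w^\varepsilon,c)(x+\varepsilon y)\cdot\nu(x)\,dy .$$

**Lemma 3.1.** *Every weak\* limit point $T$ of $T^\varepsilon_{\rho,c}$ in $L^\infty(\Sigma)$ satisfies*

$$\pm\big(T-q^\pm(\cdot,c)\big)\ge-\|\nabla\rho\|_1\quad\text{a.e. on }\{x\in\Sigma:\operatorname{supp}\rho\subset H_x^\pm\}.$$

*Proof.* By reversing $\nu$, it suffices to treat the upper sign. Work near a point $x_0$ with $\operatorname{supp}\rho\subset H^+_{x_0}$. In a small neighbourhood of $x_0$, the function $m_\varepsilon=1_{\Omega^+}*\rho_\varepsilon$ vanishes outside $\Omega^+$ and converges pointwise to $1_{\Omega^+}$. Also $\nabla m_\varepsilon=\rho_\varepsilon*(\nu\mathcal H\llcorner\Sigma)$. Hence, for $\varphi\ge0$ supported in this neighbourhood,

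$$\int\varphi\,Q(w^\varepsilon,c)\cdot\nabla m_\varepsilon=\int_\Sigma\varphi\,T^\varepsilon_{\rho,c}+o(1),\qquad\varepsilon\|\Delta(\varphi m_\varepsilon)\|_1\le\|\nabla\rho\|_1\int_\Sigma\varphi+o(1).$$

Test (3.5) with $\varphi m_\varepsilon$, pass to the limit and use F-1. We obtain the inequality of measures

$$1_{\Omega^+}\operatorname{div}Q(w,c)+\big(q^+-T-\|\nabla\rho\|_1\big)\mathcal H\llcorner\Sigma\le C1_{\Omega^+}(\mathcal L+\sigma).$$

Its restriction to $\Sigma$ is the assertion. ∎

We shall apply this lemma to rational $c$ and to a countable family $\mathcal D$ of kernels. We choose $\mathcal D$ so that every kernel is a $W^{1,1}$ limit of members supported in any prescribed neighbourhood of its support. Every open half-space then supports members of $\mathcal D$ with $\|\nabla\rho\|_1$ arbitrarily small.

### 3.3. Convergence on the Cantor part

**Lemma 3.2.** *Let $\Sigma_0$ be the set of points of $\Sigma$ at which $k$ and $w$ have approximate limits. Then $w^\varepsilon\to\tilde w$ locally in $\mathcal H$-measure on $\Sigma_0$.*

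*Proof.* It suffices to prove convergence on a compact set $E\subset\Sigma_0$, along a subsequence of any given subsequence. We may assume that $\Lambda^\varepsilon\rightharpoonup\Lambda$ as measures. Equation (3.4) with $\psi=1$ gives

$$0\le\Lambda\le-\operatorname{div}Q_\psi(w)+C(\mathcal L+\sigma).$$

By F-1, the right side does not charge $\Sigma_0$. So $\Lambda(E)=0$, and for every $R>0$,

$$\int_E\int_{B_R}|\nabla W_x^\varepsilon|^2dy\,d\mathcal H(x)=\int_E\varepsilon^{1-d}\Lambda^\varepsilon(B_{R\varepsilon}(x))\,d\mathcal H(x)\le C_R\,\Lambda^\varepsilon(E+B_{R\varepsilon})\longrightarrow0 .$$

Recall that $(W^\varepsilon_x)$ is precompact in $C_{loc}$. Along a subsequence, it follows that $W_x^\varepsilon-w^\varepsilon(x)\to0$ locally uniformly for a.e. $x\in E$. With $\phi=\phi^+=\phi^-$, we deduce

$$T^\varepsilon_{\rho,c}(x)-\int_c^1\phi'(\xi)1_{\{w^\varepsilon(x)>\xi\}}\,d\xi\longrightarrow0 .$$

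Let $\chi$ be a weak\* limit of $1_{\{w^\varepsilon(x)>\xi\}}$ in $L^\infty(E\times(0,1))$. Then $T^\varepsilon_{\rho,c}\rightharpoonup\int_c^1\phi'\chi\,d\xi$ on $E$, whatever the kernel $\rho$. Apply Lemma 3.1 on both sides of $\Sigma$, with $\|\nabla\rho\|_1$ arbitrarily small. Since $q^+=q^-$ on $E$, we get

$$\int_c^1\phi'\chi\,d\xi=\int_c^1\phi'\,1_{\{\tilde w>\xi\}}\,d\xi\quad\text{for all }c,\text{ at a.e. }x\in E.$$

So $\chi=1_{\{\tilde w>\xi\}}$ a.e. on the dense open set $\{\phi'\ne0\}$. As $\chi$ is nonincreasing in $\xi$, equality holds a.e. A sequence of indicator functions that converges weakly to an indicator function converges in $L^1$. Integration in $\xi$ gives $w^\varepsilon\to\tilde w$ in $L^1(E)$. ∎

**Lemma 3.3.** *The approximate limit $\tilde w$ exists $\sigma$-a.e. off $J$, and $w^\varepsilon\to\tilde w$ in $L^1_{loc}(\sigma^a+\sigma^c)$.*

*Proof.* Let $\theta$ be a component of $k$, and let $\Omega_k$ be the set where $k$ has an approximate limit. By the coarea formula,

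$$|D\theta|\llcorner\Omega_k=\int\mathcal H\llcorner\Sigma_s\,ds,\qquad\Sigma_s=\Omega_k\cap\partial^*\{\theta>s\}.$$

The sets $\Sigma_s\subset\{\tilde\theta=s\}$ are pairwise disjoint. Thus the countably many measures $|\operatorname{div}Q(w,c)|$, $c\in\mathbb Q\cap[0,1]$, all vanish on $\Sigma_s$ for a.e. $s$.

For such an $s$, cover $\Sigma_s$ up to an $\mathcal H$-null set by countably many $C^1$ hypersurfaces. By F-1, $q^+(x,\cdot)=q^-(x,\cdot)$ at a.e. $x\in\Sigma_s$. Differentiating in $c$ shows that $\phi$ is constant between $w^-$ and $w^+$. By A-3, $w^-=w^+$, so $\tilde w$ exists a.e. on $\Sigma_s$.

Lemma 3.2 now gives $w^\varepsilon\to\tilde w$ in $L^1_{loc}(\mathcal H\llcorner\Sigma_s)$. Integrate in $s$ by dominated convergence, and sum over the components of $k$. ∎

### 3.4. The jump set

As in [7, 8], we compare with one-dimensional viscous profiles. The comparison is made after a blow-up, so no smoothness of $J$ is needed.

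**Lemma 3.4.** *The pair $(w^-,w^+)$ is admissible at $\mathcal H$-a.e. point of $J$.*

*Proof.* It suffices to consider the part of $J$ lying in a $C^1$ hypersurface. A weak\* limit is bounded above a.e. by the pointwise upper limit. So Lemma 3.1 gives, at a.e. $x$,

$$\limsup_{\varepsilon\to0}\big(T^\varepsilon_{\rho^+,c^+}-T^\varepsilon_{\rho^-,c^-}\big)(x)\ge q^+(c^+)-q^-(c^-)-\|\nabla\rho^+\|_1-\|\nabla\rho^-\|_1\tag{3.6}$$

for rational $c^\pm$ and $\rho^\pm\in\mathcal D$ supported in $H_x^\pm$. By continuity, (3.6) holds for all levels and all kernels with such supports. Restricting the limit of (3.5) to $J$, we may also assume

$$q^+(c)-q^-(c)\le(\phi^-(c)-\phi^+(c))^+\quad\text{for all }c\in[0,1].\tag{3.7}$$

Fix such an $x$. Orient $\nu$ so that $w^-\le w^+$, and write $j=\phi^\pm(w^\pm)$.

**Step-1: Comparison with a profile.** Suppose that a Lipschitz function $Y:\mathbb R\to[0,1]$ solves $Y'=\phi^\pm(Y)-j'$ on $\{\pm s>0\}$, for a constant $j'$, and that $Y(\pm\infty)=c^\pm$. We claim that

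$$q^+(c^+)\le q^-(c^-).\tag{3.8}$$

Let $k_0=k^\pm$ on $H_x^\pm$. The function $Y(y\cdot\nu)$ and every limit point $W$ of $W^\varepsilon_x$ solve $\Delta W=\operatorname{div}\Phi(k_0,W)$. Hence (3.3) applies to this pair, with unit viscosity and zero right side.

Choose smooth probability densities $r^\pm$ at scale $R$, supported in $\pm(R,2R)$, and a smooth probability density $\zeta_0$ on $\nu^\perp$ at scale $R^2$. Writing $y=s\nu+y'$, put

$$\rho^\pm(y)=r^\pm(s)\zeta_0(y'),\qquad\zeta(y)=\zeta_0(y')\int_{-\infty}^s(r^--r^+).$$

Then $\zeta\ge0$ has compact support and $\partial_\nu\zeta=\rho^--\rho^+$. The $L^1$ norms of $\nabla_{y'}\zeta$, $\Delta\zeta$ and $\nabla\rho^\pm$ are $O(1/R)$. Testing with $\zeta$ yields

$$\int\rho^+Q_{k^+}(W,c^+)\cdot\nu-\int\rho^-Q_{k^-}(W,c^-)\cdot\nu\le\frac CR+L\sum_\pm\sup_{\pm s\ge R}|Y(s)-c^\pm| .$$

This holds for every limit point $W$, so it bounds the left side of (3.6). Letting $R\to\infty$ proves (3.8).

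**Step-2: Exclusion of inadmissible pairs.** Let $p$ be the largest point of $[w^-,w^+]$ such that $\phi^-\ge j$ on $[w^-,p]$. If (2.3) fails, then $\phi^+<j$ somewhere in $(p,w^+)$, while $\phi^-<j$ at points arbitrarily close to $p$ on its right. Thus, for some $j'<j$, there are levels with

$$w^-\le c^-\le c^+\le w^+,\qquad\phi^-(c^-)\le j',\qquad\phi^+(c^+)\le j' .$$

Choose them with $c^+-c^-$ minimal. Since $j'<j$, we have $w^-<c^-$ and $c^+<w^+$. Therefore $q^-(c^-)=0$ and $q^+(c^+)=j-\phi^+(c^+)>0$.

If $c^-=c^+=c$, then (3.7) gives $j\le\max\{\phi^-(c),\phi^+(c)\}\le j'$, which is impossible.

If $c^-<c^+$, minimality shows that $\phi^\pm>j'$ on $(c^-,c^+)$ and $\phi^\pm(c^\pm)=j'$. The solution of $Y'=\phi^\pm(Y)-j'$ with $Y(0)\in(c^-,c^+)$ then increases from $c^-$ to $c^+$. This contradicts (3.8). ∎

*Proof of Proposition 3.1.* Define $\hat w=\tilde w$ off $J$ wherever this limit exists. On $J$, choose $\hat w$ by Lemmas 3.4 and 2.2(a), and set $\hat w=0$ at the remaining points. Lemma 3.3 gives property (i) of Definition 1.1.

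By Lemma 3.3, we may pass to the limit in (3.4) with $\psi\ge0$:

$$\operatorname{div}Q_\psi(w)\le\eta'(w)S_w-\Big(\int_0^{\hat w}\psi(c)h(\cdot,c)\,dc\Big)(\sigma^a+\sigma^c)+C\|\psi\|_1\sigma^j .$$

Let $\psi$ concentrate at $c\in[0,1)$ from the right. We obtain (1.3) off $J$. On $J$ it holds by the choice of $\hat w$. For $c\notin[0,1)$ it is an identity. ∎

*Proof of Theorem 3.1.* Let $X=L^1(\varpi\,dx)$ and $\mathcal C=\{g\in X:0\le g\le1\}$. Define $\mathcal Aw=S_w$ on stationary states. Define $\mathcal A_\varepsilon w=\operatorname{div}A(x,w)-\varepsilon\Delta w$ on those $w\in\mathcal C\cap H^1_{loc}$ for which this expression is bounded.

**Step-1: Resolvents.** Testing (2.2) and (3.3) with $\varpi$ shows that $\mathcal A+L_0$ and $\mathcal A_\varepsilon+L_0$ are accretive in $X$. For $0<\lambda<1/L_0$, both resolvents are therefore single-valued. They map $\mathcal C$ into $\mathcal C$, by Subsection 3.1 and Proposition 3.1. Since all limit points coincide,

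$$(I+\lambda\mathcal A_\varepsilon)^{-1}g\to(I+\lambda\mathcal A)^{-1}g\quad\text{in }X,\qquad g\in\mathcal C.\tag{3.9}$$

The domains are dense in $\mathcal C$. Indeed, $w_\lambda=(I+\lambda\mathcal A)^{-1}g$ converges weakly to $g$ as $\lambda\to0$, because $g-w_\lambda=\lambda\operatorname{div}A(x,w_\lambda)$. Integrating (1.3) over $c\in(0,1)$ gives $\int\varphi\, w_\lambda(w_\lambda-g)\le C_\varphi\lambda$ for test functions $\varphi\ge0$. Hence the convergence is strong. For $\mathcal A_\varepsilon$, use (3.4) instead.

**Step-2: Convergence.** By the Crandall–Liggett theorem [14], the implicit Euler schemes for these operators converge and define semigroups on $\mathcal C$. Passing to the limit in the schemes shows that the orbits are weak solutions of (1.1) and (1.2), respectively. By the Brezis–Pazy theorem [12], the resolvent convergence (3.9) implies convergence of the orbits, uniformly on bounded time intervals. Thus $u^\varepsilon\to u$ in $C([0,T];X)$.

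**Step-3: Entropy inequalities.** Let $u_m+\lambda S_{u_m}=u_{m-1}$ be the Euler scheme for $\mathcal A$. For a stationary state $w$, (2.2) gives

$$\frac{|u_m-w|-|u_{m-1}-w|}{\lambda}+\operatorname{div}\big(Q(u_m,w)+Q(w,u_m)\big)\le[u_m-w,-S_w].$$

The bracket is upper semicontinuous, so (1.5) follows as $\lambda\to0$. Applying (2.1) to two Euler schemes gives, in the same way, $\partial_t(u-v)^++\operatorname{div}Q(u,v)\le0$. Since $|Q(u,v)|\le L(u-v)^+$, integration over a cone proves (3.1).

**Step-4: Uniqueness.** Let $u$ be any adapted entropy solution. Testing (1.5) with $\varpi$ gives

$$\frac d{dt}\|u-w\|_X\le L_0\|u-w\|_X+\int[u-w,-\mathcal Aw]\,\varpi\,dx$$

for every $w$ in the domain of $\mathcal A$. This says that $u$ is an integral solution of $u'+\mathcal Au=0$. By Bénilan's theorem [10], an integral solution coincides with the limit of the Euler scheme with the same initial value. ∎

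## 4. Study of the hypothesis on the Cantor part

In the plane, A-4 holds for generic fluxes, whatever the coefficient.

**Proposition 4.1.** *Let $d=2$ and $\Phi\in C^2$, and assume A-1 and A-2. Suppose that $\xi\mapsto\Phi(\kappa,\xi)\cdot e$ is not affine on any subinterval of $[0,1]$, for $\kappa\in\mathcal K$ and $e\ne0$. Then Theorem 3.1 applies to the flux $\Phi(k(x),u)+bu$ for Lebesgue-a.e. $b\in\mathbb R^2$.*

*Proof.* Assumptions A-1, A-2 and A-3 hold for every $b$. The condition in A-4 can fail at $x$ only if $-b$ lies on the $C^1$ curve $a(x,[0,1])$, which has zero area. By Fubini's theorem, for a.e. $b$ the set of such $x$ is $\sigma^c$-null. ∎

### 4.1. Example-I

Two-phase flow with gravity in a vertical section, with a given total velocity $V$ and permeability $m$, has the flux

$$A(x,u)=V(x)f(u)+m(x)(1-u)^2f(u)\,e_2,\qquad f(u)=\frac{u^2}{u^2+(1-u)^2}.$$

Let $V,m\in BV_{loc}\cap L^\infty$ be arbitrary, subject to $\operatorname{div}V=0$ and to $|V_1|$ and $m$ being bounded away from zero. Take $k=(V,m)$.

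Assumptions A-1 and A-2 are clear. The functions $1$, $f$ and $(1-u)^2f$ are linearly independent on every interval, which gives A-3. Finally, $\partial_uA_1=V_1f'\neq0$ on $(0,1)$, while $h(x,0)=h(x,1)=0$. So A-4 holds, and Theorem 3.1 applies.

In particular, let $V=e_1$ and let $m-1$ be the Cantor function of $x_2$. At the interior maximum of $(1-u)^2f(u)$ we have $Ma=0$ and $h\ne0$. Thus the entire Cantor part is resonant.

### 4.2. Example-II

In any dimension, A-4 holds if $\partial_\xi\Phi_d\neq0$ on $\mathcal K\times(0,1)$, A-2 holds, and $k$ is the sum of an SBV function and a BV function of $x_d$. In this case the Cantor part has normal $e_d$, so $Ma\ne0$ for $0<\xi<1$.

It also holds, for arbitrary $k$, when $\Phi=G(\beta(\kappa,\xi))$ with $G,\beta\in C^1$ and $\partial_\xi\beta\ne0$, which is the structure of [25]. Indeed, $Ma=\partial_\xi\beta\,MG'$ and $h=\nabla_\kappa\beta\cdot MG'$ off $J$. No condition beyond A-1, A-2 and A-3 is imposed on the jump part or the absolutely continuous part.

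**Remark 4.1.** We have not removed A-4. Two cases remain open: planar fluxes for which the whole vector $\partial_uA$ vanishes at a state where the Cantor part of the divergence is nonzero, and resonant Cantor parts in dimension $d\ge3$. In both cases, Proposition 3.1 still provides stationary states, and Theorem 2.1 confines any failure of Kato's inequality to the set $\mathcal R$.

## References

[1] G. Alberti, Rank one property for derivatives of functions with bounded variation, *Proc. Roy. Soc. Edinburgh Sect. A* 123 (1993).

[2] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004).

[3] L. Ambrosio, G. Crippa and S. Maniglia, Traces and fine properties of a BD class of vector fields and applications, *Ann. Fac. Sci. Toulouse Math.* 14 (2005).

[4] L. Ambrosio, C. De Lellis and J. Malý, On the chain rule for the divergence of BV-like vector fields: applications, partial results, open problems, *Contemp. Math.* 446 (2007).

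[5] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[6] B. Andreianov and C. Cancès, On interface transmission conditions for conservation laws with discontinuous flux of general shape, *J. Hyperbolic Differ. Equ.* 12 (2015).

[7] B. Andreianov, K. H. Karlsen and N. H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, *Arch. Ration. Mech. Anal.* 201 (2011).

[8] B. Andreianov and D. Mitrović, Entropy conditions for scalar conservation laws with discontinuous flux revisited, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).

[9] E. Audusse and B. Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, *Proc. Roy. Soc. Edinburgh Sect. A* 135 (2005).

[10] Ph. Bénilan, *Équations d'évolution dans un espace de Banach quelconque et applications*, Thèse, Orsay, 1972. See also V. Barbu, *Nonlinear Differential Equations of Monotone Types in Banach Spaces*, Springer, 2010, Chapter 4.

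[11] A. Bressan, G. Guerra and W. Shen, Vanishing viscosity solutions for conservation laws with regulated flux, *J. Differential Equations* 266 (2019).

[12] H. Brezis and A. Pazy, Convergence and approximation of semigroups of nonlinear operators in Banach spaces, *J. Funct. Anal.* 9 (1972).

[13] G.-Q. Chen and H. Frid, Divergence-measure fields and hyperbolic conservation laws, *Arch. Ration. Mech. Anal.* 147 (1999).

[14] M. G. Crandall and T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, *Amer. J. Math.* 93 (1971).

[15] G. Crasta and V. De Cicco, Uniqueness for scalar conservation laws with divergence-measure flux, arXiv:2612.44900.

[16] G. Crasta, V. De Cicco and G. De Philippis, Kinetic formulation and uniqueness for scalar conservation laws with discontinuous flux, *Comm. Partial Differential Equations* 40 (2015).

[17] G. Crasta, V. De Cicco, G. De Philippis and F. Ghiraldin, Structure of solutions of multidimensional conservation laws with discontinuous flux and applications to uniqueness, *Arch. Ration. Mech. Anal.* 221 (2016).

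[18] S. Diehl, A uniqueness condition for nonlinear convection-diffusion equations with discontinuous coefficients, *J. Hyperbolic Differ. Equ.* 6 (2009).

[19] K. H. Karlsen, M. Rascle and E. Tadmor, On the existence and compactness of a two-dimensional resonant system of conservation laws, *Commun. Math. Sci.* 5 (2007).

[20] S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Mat. Sb.* 81 (1970).

[21] E. Marconi, The rectifiability of the entropy defect measure for Burgers equation, *J. Funct. Anal.* 283 (2022).

[22] D. Mitrović, Scalar conservation laws with discontinuous flux: existence and uniqueness, arXiv:2509.19043.

[23] D. Mitrović, Multidimensional scalar conservation laws with discontinuous flux: well-posedness without non-degeneracy, arXiv:2607.17310.

[24] F. Murat, L'injection du cône positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, *J. Math. Pures Appl.* 60 (1981).

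[25] E. Yu. Panov, On existence and uniqueness of entropy solutions to the Cauchy problem for a conservation law with discontinuous flux, *J. Hyperbolic Differ. Equ.* 6 (2009).

[26] E. Yu. Panov, Existence and strong pre-compactness properties for entropy solutions of a first-order quasilinear equation with discontinuous flux, *Arch. Ration. Mech. Anal.* 195 (2010).

[27] S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, *St. Petersburg Math. J.* 5 (1994).

[28] A. Vasseur, Strong traces for solutions of multidimensional scalar conservation laws, *Arch. Ration. Mech. Anal.* 160 (2001).
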